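\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bt}{\mathcal{B}}
\newcommand{\oeis}[1]{\href{https://oeis.org/#1}{#1}}

\title[A recurrence associated to invariant theory]{On a recurrence associated to \\ the invariant theory of $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short counting proof of Mihailovs' recurrence for the dimensions of the spaces of invariant tensors of the seven-dimensional representation of $G_2$. The steps of an unconstrained lattice walk can be permuted, so its mean squared distance from a point is a quadratic function of time. Together with Weyl's character formula, this gives four linear equations, and the recurrence follows by substitution. The same argument applies to $SL(3)$.
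\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the sequence $T_3$ whose $n$-th term is the dimension of the space of invariants in $\otimes^nV$, where $V$ is the seven-dimensional irreducible representation of $G_2$. It is the first of the \emph{octant sequences} of Bostan, Tirrell, Westbury and Zhang~\cite{BTWZ}. The second, $E_3$, counts the set partitions of $\{1,\dots,n\}$ with no enhanced 3-crossing. Both are shown in Figure~\ref{fig:seq}.

\begin{figure}[h]
\begin{tabular}{c|rrrrrrrrr}
$n$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
$T_3$ (\oeis{A059710}) & 1 & 0 & 1 & 1 & 4 & 10 & 35 & 120 & 455 \\
$E_3$ (\oeis{A108307}) & 1 & 1 & 2 & 5 & 15 & 51 & 191 & 772 & 3320
\end{tabular}
\caption{Two octant sequences.}\label{fig:seq}
\end{figure}

Our aim is a simple proof of the following result, which is \cite[Theorem~1.3]{BTWZ}.

\begin{thm}\label{thm:rc}
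We have $T_3(0)=1$, $T_3(1)=0$, $T_3(2)=1$ and, for all $n\geq0$,
\begin{multline*}
(n+8)(n+9)\,T_3(n+3)=2(n+2)(2n+11)\,T_3(n+2)\\
+(n+2)(19n+75)\,T_3(n+1)+14(n+1)(n+2)\,T_3(n).
\end{multline*}
These conditions determine $T_3$.
\end{thm}

The recurrence is recorded by Westbury~\cite{We} as a conjecture of Mihailovs. The three proofs in~\cite{BTWZ} use algorithms of computer algebra. Two of them start from a recurrence for $E_3$ due to Bousquet-M\'elou and Xin~\cite{BX}. The third computes and factors a differential operator of order six.

The simplest earlier proof that we know is by Uhlmann, Meinel and Wipf \cite[\S3 and \S4.3]{UMW}; it is not mentioned in~\cite{BTWZ}. They integrate by parts on the compact group, using its Laplacian. After decomposing tensor products and writing the resulting characters as polynomials in the fundamental ones, they obtain two partial differential equations for a generating function in two variables. Restriction to an axis and elimination then give the recurrence. (Their preprint misprints the third initial value as $2$.)

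The proof given here replaces this analysis by one counting argument, Lemma~\ref{lem:key}. Take the walks of length $n+1$ with a given endpoint, and add up their squared distances from $-\rho$ at time $j$, where $\rho$ is the Weyl vector. Permuting the steps shows that the total is quadratic in $j$. It is known at $j=0$, $1$ and $n+1$, and hence at $j=n$. Two choices of endpoint give the theorem.

No integral, differential operator, generating function or machine computation is needed, and the only theorem quoted is Weyl's character formula. The last step is shared with~\cite{UMW}: our relations \eqref{eq:c} and \eqref{eq:c1} are together equivalent to their two equations on the axis, and we eliminate the same auxiliary sequence. What is new is the way these relations are obtained. The whole proof consists of Lemma~\ref{lem:key}, Lemma~\ref{lem:nb} and the calculation that opens \S\ref{sec:alg}.

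The remaining results are not needed for Theorem~\ref{thm:rc}. In \S\ref{sec:walks} we recover \cite[Theorem~1.2]{BTWZ}, by the comparison of walks used there but without crystals.

\begin{thm}\label{thm:bt}
For $n\geq0$ we have $E_3(n)=\sum_{i=0}^n\binom ni T_3(i)$.
\end{thm}

The recurrence of Bousquet-M\'elou and Xin thus becomes a corollary. In \S\ref{sec:quad} we apply Lemma~\ref{lem:key} to the \emph{quadrant sequences}, which come from $SL(3)$. We obtain a recurrence of order three that implies the one of order four in \cite[\S4.4]{BTWZ}.

\section{Invariant theory}\label{sec:inv}

In this section we write multiplicities as signed counts of walks and prove the identity on which the paper rests.

Let $G$ be a simply connected semisimple complex algebraic group. Write $W$ for its Weyl group, $\varepsilon$ for the sign character of $W$, and $\rho$ for the sum of the fundamental weights. Fix a $W$-invariant inner product on weights. Let $V$ be a finite-dimensional representation whose multiset of weights is $S$, and put
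\[
K=\sum_{v\in S}x^v,\qquad \Delta=\sum_{w\in W}\varepsilon(w)\,x^{w\rho}.
\]

\begin{defn}
For any weight $\lambda$, dominant or not, let $m_n(\lambda)$ be the coefficient of $x^{\lambda+\rho}$ in $\Delta K^n$, and let
\[
q(\lambda)=|\lambda+\rho|^2-|\rho|^2 .
\]
\end{defn}

Weyl's character formula \cite[Theorem~24.2]{FH} says that the irreducible representation $V_\lambda$ of highest weight $\lambda$ satisfies
\begin{equation}\label{eq:weyl}
\Delta\cdot\operatorname{ch}V_\lambda=\sum_{w\in W}\varepsilon(w)\,x^{w(\lambda+\rho)} .
\end{equation}
Only the term $w=1$ has a dominant exponent. So for dominant $\lambda$, the number $m_n(\lambda)$ is the multiplicity of $V_\lambda$ in $\otimes^nV$. The definition also gives
\begin{equation}\label{eq:step}
\sum_{v\in S}m_n(\lambda-v)=m_{n+1}(\lambda).
\end{equation}
The next lemma evaluates the same sum weighted by $q$.

\begin{lemma}\label{lem:key}
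Suppose that $q$ has the same value $\kappa$ at the highest weights of all irreducible summands of $V$. Then, for every weight $\lambda$ and every $n\geq0$,
\begin{equation}\label{eq:key}
\sum_{v\in S}q(\lambda-v)\,m_n(\lambda-v)
=\Bigl(\kappa+\frac{n-1}{n+1}\,q(\lambda)\Bigr)m_{n+1}(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Regard $(w;v_1,\dots,v_{n+1})\in W\times S^{n+1}$ as a walk with sign $\varepsilon(w)$ whose position at time $j$ is
\[
\lambda_j=w\rho-\rho+v_1+\dots+v_j .
\]
The signed number of walks ending at $\lambda$ is $m_{n+1}(\lambda)$. Let $F(j)$ be the sum of $\varepsilon(w)\,q(\lambda_j)$ over these walks. The left side of \eqref{eq:key} is $F(n)$.

Since $|w\rho|=|\rho|$, we have
\[
q(\lambda_j)=\sum_{i\leq j}\langle 2w\rho+v_i,v_i\rangle
+\sum_{h<i\leq j}2\langle v_h,v_i\rangle .
\]
Permuting the steps of a walk changes neither its sign nor its endpoint. So the signed total of a term in the first sum does not depend on $i$, and that of a term in the second sum does not depend on $(h,i)$. Hence there are constants $A$ and $B$ such that $F(j)=Aj+B\binom j2$ for $0\leq j\leq n+1$. It follows that
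\[
F(n)=F(1)+\frac{n-1}{n+1}\,F(n+1),
\]
because both $j$ and $\binom j2$ satisfy this identity.

Clearly $F(n+1)=q(\lambda)\,m_{n+1}(\lambda)$. To find $F(1)$, group the walks by $\mu=\lambda_1$. The signed size of a group is $m_1(\mu)$ times the number of ways to go from $\mu$ to $\lambda$ in $n$ steps. By \eqref{eq:weyl}, applied to the summands of $V$, we have $m_1(\mu)=0$ unless $q(\mu)=\kappa$. Therefore $F(1)=\kappa\,m_{n+1}(\lambda)$.
\end{proof}

The ingredients are classical. The signed walks are those of the reflection principle \cite{GZ,GM}. The function $q$ is the Casimir eigenvalue, familiar from Freudenthal's formula and used in~\cite{UMW}, although we do not need this interpretation. The permutation argument is the usual calculation of a second moment in sampling without replacement.

\begin{ex}
For the defining representation of $SL(2)$ we have $S=\{\pm1\}$, $q(r)=r(r+2)$ and $\kappa=3$. Put $a_n=m_n(0)$, so that $m_n(1)=a_{n+1}$. At $\lambda=1$, equations \eqref{eq:step} and \eqref{eq:key} read
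\[
a_n+m_n(2)=a_{n+2},\qquad 8\,m_n(2)=\frac{6n}{n+1}\,a_{n+2}.
\]
Hence $(n+4)a_{n+2}=4(n+1)a_n$, the recurrence for the Catalan numbers $a_0,a_2,a_4,\dots$.
\end{ex}

\subsection{Binomial transform}

This subsection is used only in Corollary~\ref{cor:bx} and in \S\ref{sec:quad}. For a sequence $a$, put
\[
(\bt^ka)(n)=\sum_{i=0}^n\binom ni k^{n-i}a(i),\qquad (\sigma a)(n)=a(n+1).
\]
Adding $k$ trivial summands to $V$ replaces $K$ by $K+k$, and so applies $\bt^k$ to each sequence of multiplicities.

\begin{lemma}\label{lem:bt}
Let $p_0,p_1,p_2$ be polynomials. Suppose that
\begin{equation}\label{eq:form}
(p_0(\sigma)a)(n)+n\,(p_1(\sigma)a)(n-1)+n(n-1)\,(p_2(\sigma)a)(n-2)=0
\end{equation}
for all $n\geq0$, where terms with a negative argument are omitted. Then $\bt^ka$ satisfies the same relation with $p_i(\sigma-k)$ in place of $p_i(\sigma)$.
\end{lemma}

\begin{proof}
Put $\partial=d/dt$. The relation says that $\sum_i t^ip_i(\partial)$ annihilates $\sum_n a(n)t^n/n!$. The transform $\bt^k$ multiplies this series by $e^{kt}$, and $(\partial-k)(e^{kt}f)=e^{kt}\partial f$.
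\end{proof}

\section{Octant sequences}

In this section $G$ is $G_2$ and $V$ is its seven-dimensional irreducible representation, so that $T_3(n)=m_n(0)$.

\subsection{Root systems}

We write weights as pairs $(r,s)$ in the basis of fundamental weights; see \cite[Lecture~22]{FH}. The simple roots are $\alpha=(2,-1)$ and $\beta=(-3,2)$. We have $\rho=(1,1)$ and may take $|(r,s)|^2=r^2+3rs+3s^2$. The weights of $V=V_{(1,0)}$ are zero and the six short roots. Thus
\begin{gather*}
S=\{(0,0),\ \pm(1,0),\ \pm(-1,1),\ \pm(2,-1)\},\\
q(r,s)=r^2+3rs+3s^2+5r+9s,\qquad \kappa=q(1,0)=6 .
\end{gather*}

\subsection{Lattice walks}\label{sec:walks}

In this subsection we remove the non-dominant weights from our two sums, by the cancellation familiar from the Brauer--Klimyk rule.

The \emph{neighbours} of a dominant weight $\lambda=(r,s)$ are the dominant weights $\lambda-v$ with $v\in S$, except that $\lambda$ is not its own neighbour when $r=0$.

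\begin{lemma}\label{lem:nb}
For dominant $\lambda$, the sums in \eqref{eq:step} and \eqref{eq:key} are unchanged if $\lambda-v$ is restricted to the neighbours of $\lambda$.
\end{lemma}

\begin{proof}
Let $g$ be $m_n$ or $q\,m_n$. Since $\Delta K^n$ is alternating under $W$ and the norm is invariant, $g(\mu)$ changes sign when $\mu+\rho$ is reflected. For the two simple reflections this says
\[
g(-r-2,\,r+s+1)=g(r+3s+3,\,-s-2)=-g(r,s)
\]
for all integers $r,s$. So $g$ vanishes at every weight with a coordinate equal to $-1$. The only other non-dominant weight of the form $\lambda-v$ is $(-2,s+1)$, which occurs exactly when $\lambda=(0,s)$. Its term cancels $g(0,s)$.
\end{proof}

Before using this for the recurrence, we note that it gives Theorem~\ref{thm:bt}. Join consecutive elements in each block of a set partition by arcs. An \emph{enhanced 3-crossing} consists of three arcs $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ with $i_1<i_2<i_3\leq j_1<j_2<j_3$. Chen, Deng, Du, Stanley and Yan~\cite{CDDSY} proved that $E_3(n)$ counts the following \emph{hesitating tableaux}: sequences of $n$ moves from the empty Young diagram to itself, where a move adds a cell, removes a cell, or adds a cell and then removes a cell, and where no diagram at any stage has more than two rows.

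\begin{proof}[Proof of Theorem~\ref{thm:bt}]
By \eqref{eq:step} and Lemma~\ref{lem:nb}, $T_3(n)$ counts the walks of length $n$ from $(0,0)$ to itself in which consecutive points are neighbours. As in~\cite{BTWZ}, identify $(r,s)$ with the diagram whose rows have lengths $r+s$ and $s$. The six nonzero steps become $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. These are the moves that change the diagram, and each is possible exactly when its result is a diagram. The zero step is possible when $r>0$, and corresponds to adding and removing a cell in the second row.

One move remains: adding and removing a cell in the first row. It is always possible and changes nothing. Choosing the $n-i$ times at which it occurs gives the formula.
\end{proof}

\subsection{Algebra}\label{sec:alg}

In this subsection we write out \eqref{eq:step} and \eqref{eq:key} at the two fundamental weights and solve.

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
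Five weights are involved, and we name their multiplicities as follows.
\[
\begin{array}{c|ccccc}
\mu & (0,0) & (1,0) & (0,1) & (2,0) & (1,1)\\ \hline
m_n(\mu) & a_n & b_n & c_n & d_n & e_n\\
q(\mu) & 0 & 6 & 12 & 14 & 21
\end{array}
\]
Thus $a_n=T_3(n)$. The only neighbour of $(0,0)$ is $(1,0)$, so $b_n=a_{n+1}$. The neighbours of $(1,0)$ are the first four weights in the table. Those of $(0,1)$ are $(1,0)$, $(2,0)$ and $(1,1)$. So for $n\geq0$, equations \eqref{eq:step} and \eqref{eq:key} give
\begin{align}
a_n+b_n+c_n+d_n&=b_{n+1}, &
6b_n+12c_n+14d_n&=\tfrac{12n}{n+1}\,b_{n+1},\label{eq:first}\\
b_n+d_n+e_n&=c_{n+1}, &
6b_n+14d_n+21e_n&=\tfrac{18n-6}{n+1}\,c_{n+1}.\label{eq:second}
\end{align}
Solving \eqref{eq:first} for $c_n$ and $d_n$, we find
\begin{align}
c_n&=\frac{n+7}{n+1}\,a_{n+2}-4a_{n+1}-7a_n,\label{eq:c}\\
d_n&=6a_n+3a_{n+1}-\frac{6}{n+1}\,a_{n+2}.\notag
\end{align}
Eliminating $e_n$ from \eqref{eq:second} gives $3(n+9)c_{n+1}=(n+1)(15b_n+7d_n)$, that is,
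\begin{equation}\label{eq:c1}
(n+9)\,c_{n+1}=(n+1)(14a_n+12a_{n+1})-14a_{n+2}.
\end{equation}
Now substitute for $c_{n+1}$ from \eqref{eq:c}. The result is
\[
\frac{(n+8)(n+9)}{n+2}\,a_{n+3}
=(4n+22)\,a_{n+2}+(19n+75)\,a_{n+1}+14(n+1)\,a_n ,
\]
which is the required recurrence.

Finally, $\otimes^0V$ is trivial, so $a_0=1$ and $b_0=c_0=d_0=0$. Hence $a_1=b_0=0$ and $a_2=b_1=1$. These values determine the sequence because $(n+8)(n+9)\neq0$.
\end{proof}

\begin{ex}
For $n=6$ the five multiplicities, tabulated in~\cite{We}, are $35$, $120$, $120$, $180$, $176$. Then $b_7=455$ and $c_7=476$. The weighted sums in \eqref{eq:first} and \eqref{eq:second} are $4680=\frac{72}{7}\cdot455$ and $6936=\frac{102}{7}\cdot476$.
\end{ex}

\begin{cor}[{\cite[Proposition~2]{BX}}]\label{cor:bx}
For $n\geq0$,
\begin{multline*}
(n+7)(n+8)\,E_3(n+2)=(7n^2+53n+88)\,E_3(n+1)\\
+8(n+1)(n+3)\,E_3(n).
\end{multline*}
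\end{cor}

\begin{proof}
The sequence $T_3$ satisfies \eqref{eq:form} with
\[
p_0=42\sigma,\qquad p_1=14\sigma^2-18\sigma-56,\qquad
p_2=(\sigma-7)(\sigma+1)(\sigma+2).
\]
For $n\geq2$ this is the recurrence just proved, and for $n=0,1$ it follows from the initial values. By Theorem~\ref{thm:bt} and Lemma~\ref{lem:bt}, $E_3$ satisfies \eqref{eq:form} with the polynomials $42\sigma-42$, $14\sigma^2-46\sigma-24$ and $\sigma^3-7\sigma^2-8\sigma$. Take this relation at $n+1$.
\end{proof}

\section{Quadrant sequences}\label{sec:quad}

In this section we repeat the argument for $G=SL(3)$, with $V$ the sum of the defining representation and its dual. The quadrant sequence $\mathcal S_k$ gives the dimensions of the spaces of invariants in the tensor powers of $V\oplus k\,\bC$. Thus $\mathcal S_k=\bt^k\mathcal S_0$.

\subsection{Root systems}

In the basis of fundamental weights we have $\rho=(1,1)$ and may take $|(r,s)|^2=r^2+rs+s^2$. Then
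\[
S=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\},\qquad q(r,s)=r^2+rs+s^2+3r+3s .
\]
Since $q(1,0)=q(0,1)=4$, Lemma~\ref{lem:key} applies with $\kappa=4$. As before, $m_n$ vanishes at weights with a coordinate equal to $-1$. So for dominant $\lambda$, only dominant weights contribute to \eqref{eq:step} and \eqref{eq:key}.

\subsection{Recurrence equations}

The case $k=0$ of the next theorem is equivalent to a differential equation in \cite[\S4.1]{UMW}.

\begin{thm}\label{thm:quad}
Let $k\geq0$ and $a=\mathcal S_k$. Then $R(n)=0$ for all $n\geq0$, where
\begin{align*}
R(n)={}&(n+6)(n+7)\,a(n+3)\\
&-\bigl(k(n+6)(3n+11)+(n+2)(n+3)\bigr)\,a(n+2)\\
&+(n+2)\bigl(k^2(3n+13)+2k(n+2)-24n-84\bigr)\,a(n+1)\\
&-(k-2)(k-3)(k+6)(n+1)(n+2)\,a(n).
\end{align*}
\end{thm}

\begin{proof}
First let $k=0$. Put $a_n=m_n(0,0)$ and $c_n=m_n(1,1)$. Let $b_n$, $d_n$, $e_n$ be the values of $m_n(r,s)+m_n(s,r)$ at $(1,0)$, $(2,0)$, $(2,1)$ respectively. The values of $q$ belonging to $a_n,b_n,c_n,d_n,e_n$ are $0,4,9,10,16$, and again $b_n=a_{n+1}$. Adding the equations at $(1,0)$ and $(0,1)$, and then taking those at $(1,1)$, we get
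\begin{align*}
2a_n+b_n+2c_n+d_n&=b_{n+1}, &
4b_n+18c_n+10d_n&=\tfrac{8n}{n+1}\,b_{n+1},\\
b_n+d_n+e_n&=c_{n+1}, &
4b_n+10d_n+16e_n&=\tfrac{13n-5}{n+1}\,c_{n+1}.
\end{align*}
The first pair gives
\[
c_n=\tfrac{n+5}{n+1}\,a_{n+2}-3a_{n+1}-10a_n,\qquad
d_n=18a_n+5a_{n+1}-\tfrac{n+9}{n+1}\,a_{n+2}.
\]
The second gives $(n+7)c_{n+1}=(n+1)(4b_n+2d_n)$. Substituting, we obtain
\[
\frac{(n+6)(n+7)}{n+2}\,a_{n+3}
=(n+3)\,a_{n+2}+(24n+84)\,a_{n+1}+36(n+1)\,a_n .
\]
Together with $a_0=1$, $a_1=0$, $a_2=2$, this shows that $\mathcal S_0$ satisfies \eqref{eq:form} with
\[
p_0=20\sigma,\qquad p_1=10\sigma^2-2\sigma-60,\qquad
p_2=(\sigma-6)(\sigma+2)(\sigma+3).
\]
For general $k$, the relation given by Lemma~\ref{lem:bt}, taken at $n+2$, is $R(n)=0$.
\end{proof}

The recurrence of order four stated for $k=0,1,2,3$ in \cite[\S4.4]{BTWZ} is the consequence $R(n+1)-(k-3)R(n)=0$.

\end{document}
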